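# Momentum-conserving finite-stencil methods for multi-component two-phase flow are neither well-balanced nor energy-stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we prove that two known defects of momentum-conserving schemes for diffuse-interface flow cannot be removed. We consider multi-component two-phase compressible flow with a realistic equation of state (e.g. the Peng–Robinson equation) in two or three dimensions. The capillary stress is discretized on a Cartesian grid by an arbitrary consistent smooth formula with a finite stencil. First, every such scheme generates spurious currents at some flat equilibria, with a force residual bounded below by a power of the mesh size. For analytic schemes this happens at almost every flat equilibrium. Second, no such scheme dissipates a consistent local discrete energy, whatever mass fluxes, upwinding or artificial viscosity it uses. Both results extend to incompressible Cahn–Hilliard–Navier–Stokes flow. The essential thermodynamic assumption is the existence of a non-critical spinodal point.

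## 1. Introduction

Diffuse-interface models with the Peng–Robinson equation of state [15] are used to simulate hydrocarbon mixtures at the pore scale. Kou and Sun [12] derived such a model for any number of components, and Kou, Sun and Wang [13] constructed linear, decoupled, energy-stable schemes for it. Their construction replaces the divergence of the capillary stress by the force $\sum_i n_i\nabla\mu_i$. In the continuum these are the same force, and the model has three properties:

- total momentum is conserved;
- total energy is dissipated;
- a fluid at rest with uniform chemical potentials stays at rest.

On a grid the two forms differ. The usual stress forms keep the first property but generate spurious currents. The potential forms keep the other two but lose momentum conservation [9, 10]. It is a basic question whether a better scheme could avoid this choice.

Four approaches to the question appear in the literature. The first gives up momentum conservation [8, 10, 13]. In particular, Giesselmann, Makridakis and Pryer [8] show that it is a very restrictive requirement within their family of discontinuous Galerkin methods. The second enlarges the stencil, which reduces the currents [17]. The third adds artificial diffusion. The finite volume scheme analyzed in [6] conserves momentum and dissipates energy in this way, but for a convex free energy, which has no phase transition. The fourth changes the unknowns, by evolving a density gradient separately [14] or by using a sharp interface [1]; see the survey [16].

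The impossibility results known to us concern other settings. They cover standard nearest-neighbor discretizations of one-dimensional Klein–Gordon equations [5], exact Leibniz rules on lattices [11], and symplectic time integrators [7]. A general result for capillary flow faces two difficulties. A scheme may have any order of accuracy, so no fixed truncation error can decide the question. Moreover, it need not have a variational structure or obey a product rule.

In this work, we answer the question negatively for finite stencils. Momentum conservation excludes the third property (Theorem 4.1), and it separately excludes the second (Theorem 4.2). Curvature is not needed, since flat interfaces oblique to the grid already produce the currents.

The proof continues a plane wave near a spinodal state to complex wave vectors at which it resonates with its own harmonics. A finite stencil is algebraic in the exponentials of the wave vector. We deduce that an identity valid at infinitely many resonances is valid for all pairs of waves. A balanced conservative scheme would supply such an identity, and it is false in the continuum limit. The use of resonances to obstruct conservation laws goes back to [4, 18], and our transcendence lemma is an elementary instance of Ax's theorem [2].

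Section 2 describes the model. Section 3 defines the schemes and proves the key result on plane waves. The main theorems are proved in Section 4. Section 5 gives examples, and Section 6 gives conclusions.

## 2. Mathematical model of multi-component two-phase flow

The molar densities $n=(n_1,\dots,n_M)$, $M\ge1$, take values in a connected open set $\mathcal G\subset(0,\infty)^M$. The bulk Helmholtz free energy density $f$ is smooth on $\mathcal G$, and the influence matrix $C=(c_{ij})$ is symmetric and positive semidefinite. The chemical potentials are $\mu=Df(n)-C\Delta n$. The capillary stress satisfies

$$
P=\Big(n\cdot\mu-f-\tfrac12\sum c_{ij}\nabla n_i\cdot\nabla n_j\Big)I+\sum c_{ij}\nabla n_i\otimes\nabla n_j,\qquad \nabla\cdot P=\sum n_i\nabla\mu_i. \tag{2.1}
$$

In dimension $d=2$ or $3$, the model of [12, 13] reads

$$
\partial_tn_i+\nabla\cdot(n_iu+J_i)=0,\qquad \partial_t(\rho u)+\nabla\cdot(u\otimes\mathbf j+P)=\nabla\cdot\mathbb S .
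$$

Here $M_{w,i}$ are the molar weights, $\rho=\sum M_{w,i}n_i$, $\mathbf j=\rho u+\sum M_{w,i}J_i$, $\mathbb S$ is the viscous stress, and $J_i=-\sum_j\mathcal M_{ij}\nabla\mu_j$.

For the three mobilities of [13], vanishing diffusion fluxes force the exchange potentials

$$
\nu_i=\mu_i/w_i-\mu_M/w_M,\qquad 1\le i<M,
$$

to be uniform. The weights are $w_i=M_{w,i}$ for the mass-average velocity and $w_i=1$ otherwise. Define the matrix $A(n)$ by $A(n)\mu=(\nu,n\cdot\mu)$. It is invertible because $n\cdot w>0$, and

$$
\big(\partial_a\nu,(\nabla\cdot P)^a\big)=A(n)\,\partial_a\mu . \tag{2.2}
$$

The equilibria at rest are therefore the solutions of $\mu=\text{const}$. We make the following assumption throughout.

**(S)** *There is $n_*\in\mathcal G$ at which the kernel of $D^2f$ is spanned by one unit vector $e$, with $D^3f(n_*)[e,e,e]\ne0$ and $e\cdot Ce>0$.*

Thus $n_*$ is a spinodal point that is not a critical point. Appendix A verifies (S) for every Peng–Robinson mixture with a subcritical component.

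## 3. Conservative schemes and their plane waves

### 3.1. Finite-stencil schemes

Let $\delta_b$ be the forward difference quotient in direction $b$ on the grid $h\mathbb Z^d$. Staggered quantities are assigned to an adjacent cell. A *local expression* has the form

$$
\Phi\big(h,(\delta^\alpha n(x-hx_0))_{|\alpha|\le N}\big),
$$

where $N$ and $x_0\in\mathbb Z^d$ are fixed. The function $\Phi$ is smooth near $h=0$, for $n\in\mathcal G$ and all values of the other arguments. Its *limit* is obtained by setting $h=0$ and $\delta=\partial$. Shifts, differences and smooth functions of local expressions are again local. A local expression can also be evaluated on a smooth function at any point $x$.

A *conservative scheme* consists of local expressions $P_h^{ab}$ and $\nu_h$ such that $\nu_h$ has limit $\nu$ and the force

$$
\mathsf F^a=\sum_b\delta_bP_h^{ab}
$$

has limit $(\nabla\cdot P)^a$. Here $P_h$ is the momentum flux at zero velocity. No symmetry, order of accuracy or variational structure is assumed. A *rest state* is a grid function with $\mathsf F=0$ and $\delta\nu_h=0$.

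By restricting to functions independent of $x_3$, we may take $d=2$. In this section we also take $x_0=0$, by shifting the index of the output.

### 3.2. The plane wave of a scheme

For complex vectors, write $\xi\cdot\eta=\xi_1\eta_1+\xi_2\eta_2$ and $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$. Put $E=(\nu_h,\mathsf F^1,\mathsf F^2)$, and let $E'$ consist of its first $M$ components.

We expand $E$ in a Taylor series about $h=0$ and the uniform state $\bar n=n_*+te$, treating $h$ and $t$ as formal variables. On $e^{\zeta\cdot x}$, the operator $\delta_b$ acts as multiplication by

$$
\hat\delta_b(\zeta)=(e^{h\zeta_b}-1)/h .
$$

The term of degree $i$ acts on exponentials of frequencies $\xi^1,\dots,\xi^i$ as a symmetric multilinear map $E_i(t;\xi^1,\dots,\xi^i)$. Only the following facts will be used.

- **(F1)** The entries of $E_i$ are polynomials in the $\hat\delta_b(\xi^j)$, with coefficients in $\mathbb C[[h,t]]$.
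- **(F2)** The two force rows are combinations of $\hat\delta_1(\zeta)$ and $\hat\delta_2(\zeta)$, where $\zeta=\sum_j\xi^j$, with such polynomials as coefficients.
- **(F3)** Modulo $h$, (2.2) holds with $A$ invertible, and the force is a gradient plus $\nabla\cdot\sum c_{ij}\nabla n_i\otimes\nabla n_j$.

We *normalize* a term of $E'$ with total frequency $\zeta=z(1,\sigma)$ by dividing its last row by $z$ and then multiplying by $A(\bar n)^{-1}$. By (F2), this creates no denominator. Let $\Lambda(t,\zeta)$ be the normalization of $E_1'$. Then

$$
\Lambda(t,\zeta)\equiv L(t,\zeta):=D^2f(\bar n)-(\zeta\cdot\zeta)C\pmod h .
$$

By (S), the map

$$
(t,v)\mapsto t\,D^3f(n_*)[e,e]+D^2f(n_*)v \tag{3.1}
$$

is invertible on $\mathbb C\times e^\perp$. Put $\xi=s(1,\sigma)$. The formal implicit function theorem gives unique series $m,r$ in $h,s,\sigma$, with constant terms $0$ and $e$, such that

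$$
\Lambda(m,\xi)r=0,\qquad e\cdot r=1 .
$$

Modulo $h$, they are series in $\xi\cdot\xi$, and $m=\gamma\,\xi\cdot\xi+\cdots$ with $\gamma=e\cdot Ce/D^3f(n_*)[e,e,e]\neq0$. Consequently, for integers $j\ge0$ with $j\ne1$,

$$
\det L(m,j\xi)\equiv\text{unit}\times(\xi\cdot\xi)\pmod h. \tag{3.2}
$$

We say that an expression *vanishes* on a series of exponentials if all its nonconstant harmonics vanish. By (3.2), there is a unique series

$$
W=n_*+me+\sum_{j\ge1}v_jX^j,\qquad X=e^{\xi\cdot x},\quad v_1=r,
$$

with coefficients in the fraction field of $\mathbb C[[h,s,\sigma]]$, on which $E'$ vanishes. Its coefficients solve

$$
\Lambda(m,j\xi)v_j+N_j=0, \tag{3.3}
$$

where the normalized nonlinear term $N_j$ is a polynomial in $v_1,\dots,v_{j-1}$.

**Proposition 3.1.** *For every conservative scheme, $\mathsf F^2$ does not vanish on $W$.*

The rest of this section proves the proposition. We suppose that all of $E$ vanishes on $W$, and derive a contradiction.

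**Lemma 3.2.** *The series $m$ and $r$ have entries in $\mathbb C[[h,\xi_1,\xi_2]]$.*

*Proof.* Write $m=\sum h^jm^{(j)}$ and $r=\sum h^jr^{(j)}$. The terms with $j=0$ are series in $\xi$. Suppose that this holds for all orders below $j$.

For $a=1,2$, the first harmonic of $(\delta_a\nu_h,\mathsf F^a)$ vanishes. Its coefficient of $h^j$ gives

$$
\xi_aA\big(m^{(j)}\partial_tL\,r^{(0)}+Lr^{(j)}\big)=g_a,\qquad g_a\in\mathbb C[[\xi]]^M,
$$

with $A$ and $L$ evaluated at $t=m^{(0)}$. Hence $\xi_2g_1=\xi_1g_2$, so $\xi_1$ divides $g_1$. Since $e\cdot r^{(j)}=0$ and (3.1) is invertible, $m^{(j)}$ and $r^{(j)}$ are series in $\xi$. ∎

It follows that $v_j$ is a series in $h,\xi$ divided by powers of $\det E_1'(m(\xi),i\xi)$, $2\le i\le j$. The statement that $E$ vanishes on $W$ is now symmetric in the two axes, so we may interchange them.

### 3.3. Resonance curves

Let $K=\mathbb C((h))$. Write $m-m(0)=\sum_{j\ge g}m_j$, where $m_j$ is homogeneous of degree $j$ in $\xi$ and $m_g\ne0$. Since $m_2\equiv\gamma\,\xi\cdot\xi$ modulo $h$, we have $g\in\{1,2\}$.

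The polynomial $m_g(1,\cdot)$ has a simple root $\iota\in\mathbb C[[h]]$. For $g=2$ this follows from Hensel's lemma. For $g=1$ it holds after interchanging the axes if necessary. Define $\psi$ by

$$
m\big(s,s(\iota+\tau)\big)=m(0)+s^g\psi(s,\tau),\qquad \psi(0,0)=0,\quad \beta:=\partial_\tau\psi(0,0)\neq0 .
$$

For an indeterminate $\kappa$, the equation

$$
\psi(s,\tau)=\kappa^g\psi(\kappa s,\tau) \tag{3.4}
$$

has a unique solution $\tau_\kappa\in sK_\kappa[[s]]$, where $K_\kappa=K[\kappa,(1-\kappa^g)^{-1}]$. The vector $\xi^\kappa=s(1,\iota+\tau_\kappa)$ satisfies $m(\kappa\xi^\kappa)=m(\xi^\kappa)$. For an integer $k\ge2$, let $\Gamma_k$ be the *resonance curve*

$$
\xi=\xi^k,\qquad \eta=k\xi^k,\qquad t=m(\xi^k).
$$

All our series can be evaluated on $\Gamma_k$, with values in $K[[s]]$. By Taylor's formula, they can also be evaluated at perturbations of these points by elements of $\varepsilon K((s))[[\varepsilon]]$.

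**Lemma 3.3.** *The series $\tau_0$ is transcendental over $K(e^{hs})$.*

*Proof.* Let $\mathbb F$ be the field of elements of $K((s))$ that are algebraic over $K(e^{hs})$. It is closed under $d/ds$. It does not contain $s$, because the series $s^ie^{jhs}$ are linearly independent.

By (F1), $\det E_1'(m(0),\zeta)$ is a polynomial in $\hat\delta_1(\zeta),\hat\delta_2(\zeta)$ over $K$. It is nonzero, since modulo $h$ it equals $\zeta_1\det A(n_*)\det L(0,\zeta)$ and $e\cdot Ce\ne0$. It vanishes at $\zeta=\xi^0$. Therefore $e^{hs(\iota+\tau_0)}\in\mathbb F$. Taking the logarithmic derivative gives $\iota+\tau_0+s\tau_0'\in\mathbb F$.

If $\tau_0\in\mathbb F$, then $s\tau_0'\in\mathbb F$, which forces $\tau_0'=0$ and so $\tau_0=0$. In that case $m_2(1,\iota)=0$, so $\iota^2\equiv-1$ modulo $h$ and $\iota\notin\mathbb Q$. The series $e^{h(i+j\iota)s}$, $i,j\in\mathbb Z$, are then linearly independent. This contradicts $e^{h\iota s}\in\mathbb F$. ∎

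Consider the ring

$$
\mathcal O=\mathbb C[[h,\xi,\eta]]/\big(m(\xi)-m(\eta)\big),\qquad t=m(\xi).
$$

Modulo $h$, the lowest-order part of $m(\xi)-m(\eta)$ is the irreducible form $\gamma(\xi\cdot\xi-\eta\cdot\eta)$. Hence this series is irreducible, and $\mathcal O$ is an integral domain.

Let $\mathcal B\subset\mathcal O$ be the subring generated by $\hat\delta_1(\xi)$, $\hat\delta_1(\eta)$ and all series in $h,t$. We call an element of the fraction field of $\mathcal O$ *algebraic* if it is algebraic over $\mathcal B$.

**Lemma 3.4.** *An algebraic element of $\mathcal O$ that vanishes on infinitely many $\Gamma_k$ is zero. The entries of $\hat\delta(i\xi+j\eta)$ for $i,j\in\mathbb Z$, of $r(\xi)$ and of $r(\eta)$ are algebraic.*

*Proof.* Substitute $(\xi,\eta)=(\xi^\kappa,\kappa\xi^\kappa)$. Then $\hat\delta_1(\xi)=(e^{hs}-1)/h$, and expansion in $\kappa$ gives

$$
\hat\delta_1(\eta)=\kappa s+O(\kappa^2),\qquad t-m(0)=\kappa^gs^gm_g(1,\iota+\tau_0)+O(\kappa^{g+1}).
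$$

Take a nonzero polynomial in $\hat\delta_1(\xi),\hat\delta_1(\eta)$ over $\mathbb C[[h,t]]$, and write it as

$$
\sum_{i,j}\Phi_{ij}(\hat\delta_1(\xi))\,(t-m(0))^i\,\hat\delta_1(\eta)^j .
$$

Let $n_0$ be the least value of $gi+j$ with $\Phi_{ij}\ne0$. After substitution, the coefficient of $\kappa^{n_0}$ is

$$
s^{n_0}\sum_{gi+j=n_0}\Phi_{ij}(\hat\delta_1(\xi))\,m_g(1,\iota+\tau_0)^i .
$$

This is nonzero by Lemma 3.3. Thus the substitution is injective on $\mathcal B$, and $\hat\delta_1(\xi),\hat\delta_1(\eta)$ satisfy no polynomial relation over $\mathbb C[[h,t]]$.

If an element of $\mathcal O$ vanishes on infinitely many $\Gamma_k$, the substitution sends it to zero, because its coefficients are rational in $\kappa$. A nonzero algebraic element divides a nonzero element of $\mathcal B$, namely the constant term of an equation of least degree. This proves the first assertion.

The equations $\det E_1'(t,\xi)=\det E_1'(t,\eta)=0$ now show that $\hat\delta_2(\xi)$ and $\hat\delta_2(\eta)$ are algebraic. Each $\hat\delta_b(i\xi+j\eta)$ is rational in $h,\hat\delta_b(\xi),\hat\delta_b(\eta)$. Finally, $r(\xi)$ is the unique solution of the linear system $E_1'(t,\xi)r=0$, $e\cdot r=1$, whose coefficients are algebraic. The same holds for $r(\eta)$. ∎

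We next describe the resonances. For $\zeta=z(1,\iota+\tau)$, the determinant of $\Lambda$ vanishes at $t=m(\zeta)$. By (S), its $t$-derivative is a unit. At $t=m(\zeta)$, the columns of the adjugate matrix are multiples of $r(\zeta)$. Hence $\det\Lambda=\text{unit}\times(t-m(\zeta))$ and

$$
\Lambda(t,\zeta)^{-1}=\frac{r(\zeta)\lambda(\zeta)^T}{t-m(\zeta)}+\text{a power series}. \tag{3.5}
$$

Here $\lambda$ is a series in $h,z,\tau$ with constant term $e/D^3f(n_*)[e,e,e]$.

**Lemma 3.5.** *On $\Gamma_k$, we have $t-m(j\xi)\neq0$ for all $j\ge2$ with $j\ne k$. Moreover, $\lambda(k\xi)\cdot N_k\ne0$.*

*Proof.* Since $\tau_0\ne0$, we have $\psi(s,0)=c_0s^p+\cdots$ with $c_0\ne0$ and $p\ge1$. Put $\chi_j=(j^{p+g}-1)/(j^g-1)$. This increases strictly with $j\geq 2$, by strict convexity of $x\mapsto x^{(p+g)/g}$. Equation (3.4) gives $\beta\tau_k=-c_0\chi_ks^p+\cdots$, and therefore

$$
t-m(j\xi)=c_0\beta_js^{p+g}+\cdots,\qquad \beta_j=(j^g-1)(\chi_k-\chi_j).
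$$

This proves the first assertion, and shows that $\beta_j>0$ for $2\le j<k$.

At $s=0$, the normalized bilinear coefficient in (3.3) does not depend on which harmonics are multiplied. For the force row this follows from (F2), since $\hat\delta(j\xi)/(js)$ equals $(1,\iota)$ at $s=0$. Call this coefficient $B$. By (2.2) and $D^2f(n_*)e=0$, we have $B[e,e]\equiv\frac12D^3f(n_*)[e,e]$ modulo $h$. Thus

$$
\gamma_0:=\lambda(0)\cdot B[r(0),r(0)]\equiv\tfrac12\pmod h .
$$

Put $\Theta=-\gamma_0/(c_0s^{p+g})$. Induction using (3.3) and (3.5) gives, for $j<k$,

$$
v_j=\Theta^{j-1}\big(\alpha_jr(0)+O(s)\big),\qquad \alpha_1=1,\qquad \alpha_j=\beta_j^{-1}\sum_{i=1}^{j-1}\alpha_i\alpha_{j-i}>0 .
$$

Indeed, the terms of degree at least three in $N_j$ are $O(\Theta^{j-3})$, so they do not affect the leading order. The same calculation gives

$$
\lambda(k\xi)\cdot N_k=\gamma_0\Theta^{k-2}\Big(\sum_{i=1}^{k-1}\alpha_i\alpha_{k-i}+O(s)\Big)\neq0 .\qquad∎
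$$

### 3.4. Interaction of two waves

We add a second wave, to first order in its amplitude:

$$
W+Y\sum_{j\ge0}\tilde v_jX^j,\qquad Y=e^{\eta\cdot x},\quad\tilde v_0=r(\eta),\quad Y^2=0. \tag{3.6}
$$

The coefficients lie in the fraction field of $\mathcal O$. For $j\ge1$, we determine $\tilde v_j$ by requiring the coefficient of $YX^j$ in $E'$ to vanish. This is possible because $\det E_1'(t,\eta+j\xi)$ is nonzero on the resonance curves, by Lemma 3.5.

**Lemma 3.6.** *All of $E$ vanishes on (3.6).*

*Proof.* Let $S_j$ be the coefficient of $YX^j$ in $\mathsf F^2$. It is an algebraic element of $\mathcal O$ divided by powers of the determinants at the frequencies $i\xi$, $2\le i\le j$, and $\eta+i\xi$, $1\le i\le j$. These determinants are nonzero on $\Gamma_k$ for $k>j$. By Lemma 3.4, it suffices to show that $S_j=0$ on these curves.

Evaluate $W$ at $\xi=s(1,\iota+\tau_k+\varepsilon)$. The quantity $t-m(k\xi)$ has a simple zero at $\varepsilon=0$, because $\beta(1-k^g)\ne0$. By (3.5) and Lemma 3.5, the coefficients $v_1,\dots,v_{k-1}$ are regular, and $v_k$ has a simple pole. Its residue is a nonzero multiple of $r(k\xi^k)$.

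The harmonics of $E$ of order less than $2k$ are affine in $v_k,\dots,v_{2k-1}$, with regular coefficients. These vectors therefore have at most simple poles. Taking residues shows that

$$
\sum_{j<k}(\operatorname{res}v_{k+j})X^{k+j}
$$

solves all $M+1$ linearized equations through order $2k-1$. By uniqueness, the residues are a common nonzero multiple of the $\tilde v_j$ on $\Gamma_k$. The last equation gives $S_j=0$ on $\Gamma_k$ for $j<k$. ∎

Put $\zeta=\xi+\eta$ and $t=m(\xi)$, and form the $(M+1)\times(M+1)$ determinant

$$
\mathcal D=\det\big[\,E_1(t,\zeta)\ \big|\ 2E_2(t;\xi,\eta)[r(\xi),r(\eta)]\,\big]\in\mathbb C[[h,\xi,\zeta]].
$$

By (F2), two of its rows are $O(\zeta)$. Hence $\mathcal D=Q(\xi;\zeta)+O(\zeta^3)$, where $Q$ is a quadratic form in $\zeta$.

**Lemma 3.7.** *The series $m$ is even in $\xi$, so $g=2$. There is a form $\theta$, linear in $\zeta$, such that*

$$
Q(\xi;\zeta)=\theta(\xi;\zeta)\,\big(\zeta\cdot\nabla m(\xi)\big). \tag{3.7}
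$$

*Moreover,*

$$
Q(\xi;\zeta)\equiv\text{unit}\times(\xi\cdot\xi)(\zeta\wedge\xi)(\zeta\cdot\xi)\pmod h. \tag{3.8}
$$

*Proof.* Modulo $h$, the force rows of $E_1$ are $\zeta_1$ and $\zeta_2$ times the last row of $AL$. Expanding along the last column gives

$$
\mathcal D\equiv\det(AL(t,\zeta))\,(\zeta\wedge\mathbf f),
$$

where $\mathbf f$ is the force part of that column. The gradient in (F3) does not contribute to $\zeta\wedge\mathbf f$. The remaining term gives

$$
\zeta\wedge\mathbf f=\big(r(\xi)\cdot Cr(\eta)\big)(\zeta\wedge\xi)\big(\zeta\cdot(\eta-\xi)\big).
$$

Together with (3.2) for $j=0$, this proves (3.8).

The coefficient of $YX$ in Lemma 3.6 shows that $\mathcal D=0$ in $\mathcal O$. Thus

$$
\mathcal D=T\,\big(m(\zeta-\xi)-m(\xi)\big)
$$

for a power series $T$. Modulo $h$, the orders in $\zeta$ of $\mathcal D$ and of the last factor are exactly two and one. Hence $T$ has order at most one. Since $\mathcal D=O(\zeta^2)$, the last factor vanishes at $\zeta=0$, which means that $m$ is even. That factor then equals $-\zeta\cdot\nabla m(\xi)+O(\zeta^2)$, and (3.7) follows. ∎

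*Proof of Proposition 3.1.* Fix $k\ge2$ and write $\xi^\circ=\xi^k$. The vectors $\nabla m(\xi^\circ)$ and $\nabla m(k\xi^\circ)$ are nonzero, since $\beta\neq0$. Choose $\omega\in\mathbb C^2$ whose dot product with each of them is nonzero. Put

$$
\xi=s(1,\iota+\tau),\qquad \eta=\varepsilon\omega-k\xi .
$$

Since $m$ is even and $\tau_k$ is a simple root of (3.4), we can solve $m(\xi)=m(\eta)$ for $\tau=\tau_k+O(\varepsilon)$. We evaluate (3.6) at this point.

By Lemma 3.5 and evenness, $v_1,\dots,v_{k-1}$ and $\tilde v_0,\dots,\tilde v_{k-2}$ are regular in $\varepsilon$. The next two frequencies are resonant:

$$
t-m(k\xi)=-\varepsilon\,\omega\cdot\nabla m(k\xi^\circ)+O(\varepsilon^2),
$$

$$
t-m(\eta+(k-1)\xi)=\varepsilon\,\omega\cdot\nabla m(\xi^\circ)+O(\varepsilon^2).
$$

By (3.5),

$$
v_k=\frac{\alpha\,r(k\xi^\circ)}{\varepsilon\,\omega\cdot\nabla m(k\xi^\circ)}+O(1),\qquad
\tilde v_{k-1}=\frac{\alpha'\,r(-\xi^\circ)}{\varepsilon\,\omega\cdot\nabla m(\xi^\circ)}+O(1).
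$$

The scalars $\alpha,\alpha'$ do not depend on $\omega$, and $\alpha\neq0$ by Lemma 3.5.

The harmonic $YX^k$ has frequency $\varepsilon\omega$. Let $\tilde N$ be its nonlinear part in $E$. Lemma 3.6 gives $\det[E_1(t,\varepsilon\omega)\,|\,\tilde N]=0$. The only terms of $\tilde N$ that contain a singular coefficient are

$$
2E_2[v_k,r(\eta)]\qquad\text{and}\qquad2E_2[r(\xi),\tilde v_{k-1}].
$$

By (F2), each force row carries a factor $\varepsilon$. The coefficient of $\varepsilon$ in the determinant is therefore, by (3.7),

$$
\alpha\,\theta(k\xi^\circ;\omega)+\alpha'\,\theta(\xi^\circ;\omega)=0 .
$$

This holds for all $\omega$ outside two lines, hence for all $\omega$. Since $\alpha\ne0$, the resultant of the quadratic forms $Q(\xi;\cdot)$ and $Q(\eta;\cdot)$ vanishes on $\Gamma_k$.

This resultant is algebraic. Indeed, its ingredients are covered by (F1) and Lemma 3.4, except for $r(-\xi)$ and $r(-\eta)$. Those are algebraic by the same argument as $r(\xi)$, because $m$ is even. By Lemma 3.4, the resultant is zero in $\mathcal O$.

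Reducing modulo $h$ and using (3.8), we conclude that $\xi\cdot\xi-\eta\cdot\eta$ divides the homogeneous polynomial

$$
(\xi\cdot\xi)^2(\eta\cdot\eta)^2(\xi\wedge\eta)^2(\xi\cdot\eta)^2 .
$$

This fails at $\xi=(5,0)$, $\eta=(3,4)$. The contradiction proves the proposition. ∎

## 4. Spurious currents and energy stability

### 4.1. Spurious currents at flat interfaces

In this subsection $C$ is positive definite. A *flat equilibrium* is an equilibrium $n=V(y)$, where $y=x_1+\sigma x_2$. Its profile solves

$$
\big(Df(V)-(1+\sigma^2)CV''\big)'=0 .
$$

It is determined by its *data* $(\sigma,V(0),V'(0),V''(0))\in\mathbb R\times\mathcal G\times\mathbb R^{2M}$.

**Theorem 4.1.** *Consider any conservative scheme, and any open set $\mathcal U$ of data whose closure contains $(0,n_*,0,0)$. There are an integer $q\ge1$ and a smooth function $\Omega\not\equiv0$ on $\mathcal U$ with the following property.*

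*Let $V$ be a flat equilibrium whose data lie in $\mathcal U$ and satisfy $\Omega\ne0$. If $V_h\to V$ in $C^\infty$ near $0$, then $n_h=V_h(x_1+\sigma x_2)$ satisfies*

$$
\max\big(|\mathsf F[n_h]|+|\delta\nu_h[n_h]|\big)\ge c\,h^q \tag{4.1}
$$

*for some $c>0$ and all small $h$. The maximum is over the grid points in any fixed small neighborhood of the origin.*

*If $f$ and the scheme are real analytic, the conclusion holds for almost every flat equilibrium.*

*Proof.* On flat functions, expand $R=(\delta_1\nu_h,\mathsf F^1)$ and $S=\mathsf F^2$ as $\sum h^jR_j$ and $\sum h^jS_j$. Each coefficient is a smooth function of $\sigma$ and finitely many derivatives of $V$. In particular,

$$
R_0=A(V)\big(D^2f(V)V'-(1+\sigma^2)CV'''\big).
$$

The derivatives of $V$ of order at least three can therefore be replaced, as coordinates, by $R_0,R_0',R_0'',\dots$. Taylor's formula in these coordinates gives, recursively,

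$$
S_j-\sum_{i<j}\mathbf D_iR_{j-i}=\Omega_j(\sigma,V,V',V'')+\mathbf D_jR_0 .
$$

Here $\mathbf D_j$ is a linear differential operator in $y$, with coefficients depending smoothly on $\sigma$ and finitely many derivatives of $V$. Thus, as formal series in $h$,

$$
S=\Big(\sum h^j\mathbf D_j\Big)R+\sum h^j\Omega_j. \tag{4.2}
$$

Suppose that every $\Omega_j$ vanishes on $\mathcal U$. Then their Taylor series at $(0,n_*,0,0)$ vanish. Substituting $W$ into (4.2) shows that $\mathsf F^2$ vanishes on $W$, contrary to Proposition 3.1. Let $q$ be the first index for which $\Omega:=\Omega_q\not\equiv0$ on $\mathcal U$. We have $q\ge1$, since $S_0$ is $\sigma$ times the last component of $R_0$.

Choose a smooth cutoff $\chi$ near $0$ such that $(\sigma,V,V',V'')\in\mathcal U$ on its support and $\int\chi\,\Omega[V]\,dy\ne0$. For small $h$, (4.2) gives on this support

$$
S[V_h]-\sum_{j\le q}h^j\mathbf D_jR[V_h]=h^q\Omega[V_h]+O(h^{q+1}).
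$$

Multiply by $\chi$ and integrate by parts. We obtain

$$
\Big|\int\big(\chi S[V_h]+\chi_h\cdot R[V_h]\big)\,dy\Big|\ge ch^q,
$$

where $\chi_h$ is bounded in $C^\infty$ and supported in $\operatorname{supp}\chi$. By Poisson summation, the integral differs from its Riemann sum on $h\mathbb Z$ by $O(h^{q+1})$. These sample points are the grid points on the line $x_2=0$, so (4.1) follows.

In the analytic case, take $\mathcal U$ to be the whole connected set of data. Then $\Omega$ is analytic, so its zero set has measure zero. ∎

Convective, upwind and viscous terms are bounded by a constant times $h^{-2}\max|u|$ when $u$ is bounded. For such terms, a steady state with densities $n_h$ and uniform exchange potentials must therefore carry currents of size at least $ch^{q+2}$.

For a pure substance, the profiles near a constant state with $f''<0$ are periodic. Their data give an admissible set $\mathcal U$, so every conservative scheme fails on an open set of periodic equilibria. An analytic scheme fails on almost every periodic liquid film in its vapor.

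### 4.2. Energy stability

Here $C$ need only be semidefinite. On a periodic grid with inner product $\langle\cdot,\cdot\rangle$, consider any semi-discrete scheme

$$
\dot n=\mathcal N(n,u),\qquad \frac d{dt}\big(\mathsf M(n)u\big)=-\mathsf F[n]+\mathcal R(n,u). \tag{4.3}
$$

We assume the following.

- $\mathcal N$ is continuous and conserves the total moles of each component.
- The mass matrix $\mathsf M$ is symmetric, positive definite and $C^1$.
- $\mathsf F$ is the force of a conservative scheme.
- $\mathcal R$ is continuous, and locally $\mathcal R=O(\|u\|)$.

The maps $\mathcal N$, $\mathcal R$ and $\mathsf M$ may be nonlocal. They may contain any upwinding or artificial diffusion that meets these conditions.

Let $f_h$ be any local expression with limit $f+\frac12\sum c_{ij}\nabla n_i\cdot\nabla n_j$, and put

$$
\mathcal E_h=\langle f_h[n],1\rangle+\tfrac12\langle\mathsf M(n)u,u\rangle .
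$$

**Theorem 4.2.** *For every sufficiently large period $L_0$, and every sufficiently small $h$ dividing $L_0$, there is a state at which $d\mathcal E_h/dt>0$ along (4.3).*

*Proof.* Let $\mu_h$ be the gradient of $\langle f_h[n],1\rangle$. It is a local expression with limit $\mu$, and we define $\nu_h$ from it. Conservation of moles gives

$$
\frac{d\mathcal E_h}{dt}=\langle\mu_h-\text{const},\mathcal N\rangle-\langle\mathsf F,u\rangle+O(\|u\|^2). \tag{4.4}
$$

We construct densities at which $\mu_h$ is almost uniform but $\mathsf F$ is not zero.

*Choice of a wave vector.* The linearization of $\mu_h$ at $\bar n$, acting on $e^{i\mathbf k\cdot x}$, is a Hermitian matrix $\mathsf L(h,t,\mathbf k)$. By (S), for small $h$ and $\mathbf k\in\mathbb R^2$ there are a smooth real function $m$ and a smooth vector $r$ with

$$
\mathsf L(h,m,\mathbf k)r=0,\qquad e\cdot r=1 .
$$

Starting from $v_1=r$, define $v_j(h,\mathbf k)$ so that the harmonics of $\mu_h$ vanish on $n_*+me+\sum_{j\ge1}v_je^{ij\mathbf k\cdot x}$. The denominators are powers of $\det\mathsf L(h,m,j\mathbf k)$, whose Taylor series are nonzero by (3.2).

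Taylor expansion at $(h,\mathbf k)=0$, with $\xi=i\mathbf k$, gives a formal wave on which $\nu_h$ vanishes. If $\mathsf F^1$ and $\mathsf F^2$ also vanished on it, it would equal $W$ and contradict Proposition 3.1. Hence some harmonic of $\mathsf F$, say of order $l$, has a smooth numerator $Z(h,\mathbf k)$ with nonzero Taylor series.

Put $J=2l$. Choose a small ball about $\mathbf k=0$ on which the determinants for $2\le j\le J$ are nonzero when $h=0$ and $\mathbf k\ne0$. Consider the first derivative $\partial_h^iZ(0,\cdot)$ that is not identically zero on this ball. On the open set where it is nonzero, $Z(h,\mathbf k)\ne0$ for all small $h>0$. For large $L_0$, this set contains a nonzero $\mathbf k\in(2\pi/L_0)\mathbb Z^2$. Fix this $\mathbf k$ and a small $h$ dividing $L_0$.

*A real wave.* Following the bifurcation argument of [3], seek

$$
n=n_*+te+\varepsilon U(\mathbf k\cdot x),\qquad U(\theta)=\sum_{1\le|j|\le J}U_je^{ij\theta},
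$$

with $t$ and $U$ real and $e\cdot U_1=1$. Let $\hat\mu_j$ be the Fourier coefficients of $\mu_h[n]$ in $\theta$. Impose

$$
\hat\mu_1/\varepsilon\in i\mathbb Re,\qquad \hat\mu_j/\varepsilon=0\quad(2\le j\le J).
$$

At $\varepsilon=0$, these equations have the solution $t=m$, $U_1=r$, $U_j=0$ for $j\ge2$. Their derivative is invertible, by (3.1) and the choice of the ball. The implicit function theorem solves them for small $\varepsilon$.

The average of $f_h[n]$ over $\theta$ is invariant under phase shifts. Therefore $\int_0^{2\pi}\mu_h\cdot U'\,d\theta=0$, which gives $\hat\mu_1=0$.

A product of harmonics with total frequency $j$ has absolute frequencies summing to at least $|j|$. Equality for $j>0$ requires all of them to be positive. Induction on the order in $\varepsilon$ thus gives

$$
\varepsilon U_j=\varepsilon^jv_j+O(\varepsilon^{j+1}),\qquad \mu_h[n]=\text{const}+O(\varepsilon^{J+1}).
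$$

Likewise, the harmonic of order $l$ of $\mathsf F[n]$ is a nonzero multiple of $\varepsilon^l$, up to $O(\varepsilon^{l+1})$. For small $h$, the frequencies $j\mathbf k$ with $|j|\le l$ are distinct on the grid. Hence $\|\mathsf F[n]\|\ge c\varepsilon^l$.

Finally, take $u=-\vartheta\mathsf F[n]$ with a small fixed $\vartheta>0$. By (4.4),

$$
\frac{d\mathcal E_h}{dt}\ge\frac\vartheta2\,c^2\varepsilon^{2l}-O(\varepsilon^{2l+1})>0
$$

for small $\varepsilon$. ∎

It follows that no time discretization consistent with (4.3) dissipates $\mathcal E_h$ for all small time steps. The same applies to the modified energy of the scalar auxiliary variable method used in [13]. If that variable is initialized exactly, the two energies differ by $O(\delta t^2)$ after one step.

### 4.3. Stable films

We now show that these failures are not confined to flat approximations or to unstable states. Let $C$ be positive definite. Call a nonconstant flat equilibrium $n=V(y)$ on a periodic square *nondegenerate* if every periodic solution of

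$$
D^2f(n)v-C\Delta v=\text{const}
$$

with zero mean is a multiple of $V'$. This includes films whose second variation at fixed moles is positive modulo translations.

**Theorem 4.3.** *Let $n$ be a nondegenerate periodic flat equilibrium to which (4.1) applies.*

1. *There is no sequence of periodic functions $n_h\to n$ in $C^\infty$, flat or not, whose grid values are rest states.*
2. *Suppose that $\nu_h$ is defined from $\mu_h$. Suppose also that, near $(n,0)$, the bounds for $\mathcal N$, $\mathcal R/\|u\|$ and $D\mathsf M$ grow at most like a power of $1/h$. Then $d\mathcal E_h/dt>0$ at states that converge to $(n,0)$ as $h\to0$.*

*Proof.* (1) Suppose that such a sequence exists. The residuals $(\delta\nu_h[n_h],\mathsf F[n_h])$ are bounded in $C^\infty$ and vanish on the grid. By interpolation they are $O(h^\infty)$, together with all their derivatives.

Differentiate them along the film, and put $v=(\partial_2-\sigma\partial_1)n_h$. The linearized continuum operator converges to

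$$
v\mapsto A(n)\nabla\big(D^2f(n)v-C\Delta v\big).
$$

By nondegeneracy, this operator is bounded below from $H^{j+3}$ to $H^j$ on functions with zero mean along the film. The discrete linearization differs from the continuum one by $O(h)$, with a fixed loss of derivatives. Thus, for some fixed $N'$ and every $j$,

$$
\|v\|_{H^{j+3}}\le c_jh\|v\|_{H^{j+N'}}+O(h^\infty).
$$

Iteration gives $v=O(h^\infty)$ in every norm. The average of $n_h$ along the film then has residual $O(h^\infty)$, contradicting (4.1). In three dimensions, apply the same argument also to $\partial_3n_h$.

(2) For any $J$, we can choose periodic corrections $V_h=V+hV_1+\cdots+h^JV_J$ with

$$
\mu_h[V_h]=\text{const}+O(h^{J+1}).
$$

By nondegeneracy, the only solvability condition at each order is orthogonality to $V'$. It follows from $\int\mu_h[V_h]\cdot V_h'\,dy=0$, which holds by translation invariance.

For $J\ge q$, (4.1) gives $\|\mathsf F[V_h]\|\ge ch^{q+d/2}$. Take $u=-h^{K_0}\mathsf F[V_h]$ in (4.4). Choose $K_0$ large enough to absorb the quadratic term, and then $J$ large enough to absorb the first term. ∎

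### 4.4. Incompressible flow

Consider the Cahn–Hilliard–Navier–Stokes equations, with phase field $\phi$ and $\mu=f'(\phi)-c\Delta\phi$, $c>0$. The mass density may depend on $\phi$.

In (4.3), replace $n$ by $\phi$, add a pressure term $-\mathsf Gp$, and impose $\mathsf G^*u=0$. Here $\mathsf G$ is a consistent, conservative, local gradient with constant coefficients. The conservative force $\mathsf F[\phi]$ has limit $\phi\nabla\mu-\nabla\pi_0[\phi]$, for some smooth function $\pi_0$ of $\phi$ and its derivatives. A rest state now satisfies $\delta\mu_h=0$ and $\mathsf F+\mathsf Gp=0$.

**Theorem 4.4.** *If $f''(\phi_*)=0\ne f'''(\phi_*)$ for some $\phi_*$, then Theorems 4.1 and 4.2 hold for these schemes. In Theorem 4.1, the pressure is approximated together with $\phi$.*

*Proof.* Choose a local expression $\pi_h$ with limit $\pi_0$, and write $p=\pi+\pi_h[\phi]$. Use the variables $n=(\phi,\pi)$, the free energy $f(\phi)+\pi^2/2$, and

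$$
C=\begin{pmatrix}c&0\\0&0\end{pmatrix},\qquad A=\begin{pmatrix}1&0\\\phi&1\end{pmatrix},\qquad \nu_h=\mu_h,\qquad\tilde{\mathsf F}=\mathsf F+\mathsf Gp .
$$

Then (S) holds at $(\phi_*,0)$ with $e=(1,0)$, and (F1)–(F3) hold. Thus Proposition 3.1 applies to $\tilde{\mathsf F}$.

The vector $R_0$ now determines $\phi'''$ and $\pi'$. The proof of Theorem 4.1 therefore applies with the data $(\sigma,\phi,\phi',\phi'',\pi)$.

For Theorem 4.2, take the formal wave on which $\mu_h$ vanishes, and choose the harmonics of $\pi$ so that $\tilde{\mathsf F}^1$ vanishes. Then $\tilde{\mathsf F}^2$ does not vanish. Hence the discrete curl $\mathsf G_1\mathsf F^2-\mathsf G_2\mathsf F^1$ has a nonzero harmonic, say of order $l$.

Apply the construction in the proof of Theorem 4.2 to this harmonic. Since the curl annihilates the range of $\mathsf G$, the orthogonal projection $\mathbb P$ onto $\ker\mathsf G^*$ satisfies $\|\mathbb P\mathsf F\|\ge c\varepsilon^l$. Take $u=-\vartheta\,\mathbb P\mathsf F$ in (4.4). ∎

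The hypothesis holds for the quartic double well $f=(\phi^2-1)^2/4$, with $\phi_*=1/\sqrt3$.

## 5. Examples

### 5.1. The staggered-grid stress

Take a pure substance with $C=c$ and bulk pressure $p_b=nf'-f$. Let $\bar n^a$ be the mean of $n$ over two neighboring cells in direction $a$, and let $\Delta_h$ be the five-point Laplacian. The force

$$
\mathsf F^a=\delta_ap_b(n)-c\,\bar n^a\delta_a\Delta_hn
$$

is conservative, by the discrete product rule. With $\mu_h=f'(n)-c\Delta_hn$,

$$
\mathsf F^a=\bar n^a\delta_a\mu_h+\frac{h^2}{12}f'''(n)(\partial_an)^3+O(h^3).
$$

The first term alone is the potential form. It vanishes whenever $\mu_h$ is uniform, and it is in general not conservative.

For the full force on a flat profile,

$$
\delta_1\frac{\mathsf F^2}{\bar n^2}-\delta_2\frac{\mathsf F^1}{\bar n^1}=\frac{h^2}{12}(\sigma^3-\sigma)\Big(\frac{f'''(V)V'^3}{V}\Big)'+O(h^3).
$$

Thus the obstruction appears at order $h^2$, except along the axes and diagonals. For a circular drop $n(r)$, the leading term is

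$$
-\frac{h^2r^3}{48}\Big(\frac{f'''(n)n'^3}{nr^3}\Big)'\sin4\theta,
$$

which has the familiar eight-cell pattern of spurious currents.

### 5.2. Schemes that have all three properties or avoid the spinodal

The scheme in [6] has the form (4.3) and dissipates energy for a convex $f$. Thus (S) cannot be dropped from Theorem 4.2.

The finite stencil cannot be dropped either. Let $n$ and $u$ be trigonometric polynomials of degree at most $N$. Let $\mu_N$ be the $L^2$ projection of $\mu[n]$ onto this space, and compute $J_i$ from $\mu_N$. With exact integration, impose for all test polynomials $\varphi,v$

$$
(\partial_tn_i,\varphi)=(n_iu+J_i,\nabla\varphi),
$$

$$
(\partial_t(\rho u),v)-(u\otimes\mathbf j,\nabla v)-\tfrac12\big((\partial_t\rho+\nabla\cdot\mathbf j)u,v\big)+\sum_i(n_i\nabla\mu_{N,i},v)+(\mathbb S,\nabla v)=0 .
$$

Testing with $\varphi=\mu_{N,i}$ and $v=u$ gives energy dissipation. For constant $v$, the third term vanishes by the mass equations. The fourth also vanishes, since

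$$
(n,\partial_a\mu_N)=-(\partial_an,\mu[n])=0 .
$$

Hence momentum is conserved. Finally, $u=0$ is steady whenever $\mu_N$ is uniform.

## 6. Conclusions

In two or three dimensions, a smooth conservative finite-stencil discretization of the capillary stress always produces spurious currents at some flat equilibria. It also cannot dissipate a consistent local energy. This holds for any number of components and for incompressible phase-field flow. Giving up exact momentum conservation, as the potential-form schemes of [13] do, is therefore necessary for energy stability within this class.

The theorems concern uniform Cartesian grids with one density vector per cell. They do not cover one-dimensional grids, nonsmooth limiters in the stress at rest, independent gradient unknowns, global multipliers in the force, or sharp-interface methods. They also leave open whether a scheme can be tuned to one prescribed drop. The exponent $q$ depends on the scheme, so the defects may be small.

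## Appendix A. Helmholtz free energy density

Let $B=\sum b_in_i$ and $\mathcal G=\{n_i>0,\ B<1\}$. The Peng–Robinson free energy density is

$$
f=RT\sum n_i(\ln n_i-1)-RT\Big(\sum n_i\Big)\ln(1-B)+\frac{\sum a_{ij}n_in_j}{2\sqrt2B}\ln\frac{1+(1-\sqrt2)B}{1+(1+\sqrt2)B}.
$$

It is analytic on $\mathcal G$. For a pure substance,

$$
nf''=\frac{2a}{b(1-B)^2}\Big(\frac{RTb}{2a}-\Psi(B)\Big),\qquad \Psi(B)=\frac{B(1+B)(1-B)^2}{(1+2B-B^2)^2},
$$

and

$$
\frac{\Psi'}{\Psi}=\frac{1-3B-3B^2-3B^3}{B(1-B^2)(1+2B-B^2)} .
$$

Thus $\Psi$ vanishes at $0$ and $1$ and has exactly one critical point between them. A subcritical isotherm, for which $RTb/(2a)<\max\Psi$, therefore has two simple spinodal points.

Now let component 1 of a mixture be subcritical, with pure free energy $f_1$ and $c_{11}>0$. Take $n=(n_1,\varepsilon,\dots,\varepsilon)$. The Hessian is $RT\operatorname{diag}(1/n_i)$ plus a matrix that is smooth up to $\varepsilon=0$. Its block for components $2,\dots,M$ is $(RT/\varepsilon)I+O(1)$.

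The Schur complement of this block equals $f_1''(n_1)+O(\varepsilon)$ in $C^1$, so it has a simple zero for small $\varepsilon$. At this zero the kernel is spanned by $e=(1,0,\dots,0)+O(\varepsilon)$. Since $e_i^3/n_i^2=O(\varepsilon)$ for $i>1$,

$$
D^3f[e,e,e]=f_1'''+O(\varepsilon)\ne0,\qquad e\cdot Ce=c_{11}+O(\varepsilon)>0 .
$$

This proves (S). Both test mixtures of [13] contain subcritical pentane, so both satisfy it.
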